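\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LP}{{\mathrm{LP}}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tp}{{\mathsf T}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limit-Periodic Operators with Prescribed Complex Spectrum]{Non-Self-Adjoint Limit-Periodic Operators with Prescribed Spectrum in the Complex Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact subsets of the plane are spectra of almost periodic Jacobi matrices with complex coefficients. They are exactly the sets that have positive capacity near each of their points. The geometric mean of the off-diagonal entries can be any positive number below the capacity of the set, and no number above it. The same sets occur for Schr\"odinger operators with small hopping. For the latter we prove the one-dimensional inverse localization theorem of Craig and P\"oschel under a small divisor condition that is necessary and sufficient. We also show that a generic complex limit-periodic potential has Cantor spectrum of Hausdorff dimension zero.
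\end{abstract}

\maketitle

\textbf{MSC2020 Subject Class:} 47B36, 47B28, 31A15

\section{Introduction}

This paper concerns the inverse spectral problem for \emph{complex Jacobi matrices}
\[
(J\psi)_n = a_n\psi_{n+1} + b_n\psi_n + a_{n-1}\psi_{n-1}
\]
in $\ell^2(\Z)$, where $a,b:\Z\to\C$ are bounded and $\inf_n|a_n|>0$. Constant $a$ gives the Schr\"odinger operators $a\Delta+V$. We write $\LP$ for the space of complex \emph{limit-periodic} sequences, the closure of the periodic sequences in $\ell^\infty(\Z)$. If $a$ and $b$ are almost periodic, the geometric mean
\[
A(J)=\lim_{N\to\infty}|a_1\cdots a_N|^{1/N}
\]
exists. Since $J$ is usually not normal, its spectrum may be a curve or may have interior; see \cite{Sarnak,Boca,WYZ}. Our aim is to find all possible shapes.

Let $\capa$ denote logarithmic capacity. A compact set $K\subset\C$ is \emph{locally non-polar} if $\capa\{z\in K:|z-z_0|\le r\}>0$ for all $z_0\in K$ and $r>0$.

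\begin{theorem}\label{t:main}
Let $K\subset\C$ be compact and nonempty, and let $A>0$.
\begin{enumerate}
\item[(a)] If $K=\sigma(J)$ for an almost periodic complex Jacobi matrix with $A(J)=A$, then $K$ is locally non-polar and $\capa K\ge A$.
\item[(b)] If $K$ is locally non-polar and $\capa K>A$, then $K=\sigma(J)$ for a limit-periodic complex Jacobi matrix with $A(J)=A$. Moreover, $J$ has a Riesz basis of eigenvectors $\psi^{(n)}$, $n\in\Z$, with $|\psi^{(n)}_m|\le Ce^{-c|m-n|}$ for some $C,c>0$.
\end{enumerate}
\end{theorem}

For example, normalize $A(J)=1$. Then every compact connected set of capacity greater than one is a spectrum, be it a disc, a wild arc, or a Sierpi\'nski carpet. No set of capacity less than one is a spectrum. If we give up the sharp constant, the off-diagonal entries can be taken constant.

\begin{theorem}\label{t:schr}
If $K\subset\C$ is compact, nonempty and locally non-polar, then for every sufficiently small $a\ne0$ there is $V\in\LP$ with $\sigma(a\Delta+V)=K$.
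\end{theorem}

To prove this we prescribe every eigenvalue, together with the site at which its eigenvector is localized. The next theorem says exactly when that can be done. For a matrix $X$ and $\rho\ge1$, put
\[
\|X\|_\rho=\sum_{k\in\Z}\rho^{|k|}\sup_n|X_{n+k,n}|.
\]

\begin{theorem}\label{t:leja}
Let $d\in\LP$ and $D=\operatorname{diag}(d_n)$. Consider the condition
\begin{equation}\label{e:leja}
\prod_{j=1}^m|d_n-d_{n+j}|\ge\kappa^m\quad\text{for all } n\in\Z,\ m\ge1.
\end{equation}
\begin{enumerate}
\item[(a)] Suppose \eqref{e:leja} holds and $0<|a|<\kappa/25$. Then there is $V\in\LP$ with $\|V-d\|_\infty\le5|a|^2/\kappa$ and $a\Delta+V=\Psi D\Psi^{-1}$, where $\|\Psi-I\|_\rho\le1/5$ for $\rho=\kappa/(25|a|)$.
\item[(b)] Suppose $a\Delta+V=\Psi D\Psi^{-1}$ with $V\in\LP$, $a\neq0$ and $\|\Psi-I\|_1\le1/5$. Then \eqref{e:leja} holds with $\kappa=|a|$.
\end{enumerate}
The same is true with $\LP$ replaced by the almost periodic sequences or by $\ell^\infty(\Z)$.
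\end{theorem}

Although all these shapes occur, the typical one is very small.

\begin{theorem}\label{t:generic}
For $V$ in a residual subset of $\LP$, the spectrum of $\Delta+V$ is a Cantor set in $\C$ of Hausdorff dimension zero.
\end{theorem}

We now compare these results with earlier work. For self-adjoint ergodic Jacobi matrices, the conditions in Theorem~\ref{t:main}(a) follow from the Thouless formula; see Simon \cite[Theorem~7.2]{Simon}, who calls locally non-polar sets potentially perfect. Real sets known to be spectra of almost periodic Jacobi matrices include homogeneous sets \cite{SY}, certain Julia sets \cite{BBM}, and the middle-thirds Cantor set \cite{Poschel}. In the non-self-adjoint case, the spectrum has been computed for particular quasi-periodic families. For Sarnak's model it consists of analytic arcs \cite{Sarnak,Boca}, and Wang, You and Zhou \cite{WYZ} found long-range models with two-dimensional, multiply connected spectrum. We know of no earlier description of all possible spectra in the plane.

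\medskip

The problem in Theorem~\ref{t:leja} goes back to Craig \cite{Craig} and P\"oschel \cite{Poschel}; see also \cite{DG} and the open problems in \cite[Section~10]{DF}. Their KAM schemes work in every dimension, and they require a subexponential lower bound on each single difference $|d_n-d_{n+m}|$. Condition \eqref{e:leja} involves only products, and it allows exponentially small differences. It is a translation invariant version of the basic property of Leja's interpolation points \cite{Leja}.

Our proofs involve no KAM iteration. Leite, Saldanha and Tomei \cite{LST} parametrize finite Jacobi matrices by conjugating them, with a triangular matrix, to a bidiagonal matrix that carries the eigenvalues on its diagonal. We carry out this conjugation on $\Z$, where all small divisors are collected in one explicit matrix. Two further steps are needed. The first is to arrange a dense subset of $K$ as a limit-periodic sequence with nearly extremal products. The second is to keep the triangular factorization from breaking down, which for complex matrices is not prevented by positivity.

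\medskip

Two questions remain. We do not decide the borderline case $\capa K=A$ of Theorem~\ref{t:main}. We also do not know whether Theorem~\ref{t:schr} holds for all $0<|a|<\capa K$.

\medskip

Section~\ref{sec:prep} contains background and the conjugation lemma. Theorem~\ref{t:main}(a) is proved in Section~\ref{sec:nec}. Section~\ref{sec:leja} constructs the eigenvalue sequences, and Section~\ref{sec:jac} uses them to prove Theorem~\ref{t:main}(b). Theorems~\ref{t:schr} and \ref{t:leja} are proved in Section~\ref{sec:schr}, and Theorem~\ref{t:generic} in Section~\ref{sec:hd}.

\section{Preparatory Work}\label{sec:prep}

\subsection{Capacity}

We use the following facts about a compact set $K\subset\C$; see \cite[Chapters~3 and 5]{Ransford}.
\begin{itemize}
\item $\capa K$ is the infimum of $\max_K|p|^{1/\deg p}$ over nonconstant monic polynomials $p$. If $\capa K=0$, the infimum is also zero over those $p$ whose zeros lie in $K$.
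\item A Lipschitz image of a compact set of capacity zero has capacity zero.
\item If $\capa K>0$, its equilibrium measure $\nu_K$ satisfies Frostman's inequality
\begin{equation}\label{e:frostman}
\int\log\frac1{|x-y|}\,d\nu_K(y)\le\log\frac1{\capa K}\quad\text{for all }x\in\C.
\end{equation}
\end{itemize}

\subsection{Limit-Periodic Matrices}

A bounded sequence $d$ is limit-periodic if and only if for each $\varepsilon>0$ there is $P$ with $\sup_{n,k}|d_{n+kP}-d_n|<\varepsilon$. Any multiple of $P$ then works too. Hence $\LP$ is a shift invariant $C^*$-algebra, and $\varphi\circ d\in\LP$ whenever $\varphi$ is continuous on the closure of the range of $d$. An invertible element of $\LP$ has a square root in $\LP$: write it as a periodic sequence times a sequence close to $1$.

Let $\cB_\rho$ be the set of matrices with $\|X\|_\rho<\infty$ whose diagonals $(X_{n+k,n})_{n\in\Z}$ all lie in $\LP$. It is a Banach algebra. Its norm dominates the operator norm and is invariant under the transposition $X\mapsto X^\tp$. Put $\cB=\bigcup_{\rho>1}\cB_\rho$.

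For two upper, or two lower, triangular matrices, $XY=I$ implies $YX=I$. This is because the restriction to a finite interval is multiplicative on such matrices.

\subsection{Bidiagonal Matrices}

Let $d,\alpha\in\LP$, with the $d_n$ distinct. Let $B$ be the matrix with $B_{nn}=d_n$, $B_{n+1,n}=\alpha_n$, and no other nonzero entries. Define lower triangular matrices $L$ and $L'$ with unit diagonal by
\begin{equation}\label{e:L}
L_{n+m,n}=\prod_{j=1}^m\frac{\alpha_{n+j-1}}{d_n-d_{n+j}},
\qquad
L'_{n,n-m}=\prod_{j=1}^m\frac{\alpha_{n-j}}{d_n-d_{n-j}}.
\end{equation}
Comparing entries gives $BL=LD$ and $L'B=DL'$. So $L'L$ commutes with $D$ and is therefore diagonal. It follows that $L'=L^{-1}$.

\begin{lemma}\label{l:conj}
Suppose $\inf|\alpha_n|>0$ and $L^{\pm1}\in\cB$. Let $U^{\pm1}\in\cB$ be upper triangular and let $E^{\pm1}\in\cB$ be diagonal. If $\Psi=ULE$ satisfies $\Psi\Psi^\tp=I$, then $J=\Psi D\Psi^{-1}$ is a limit-periodic complex Jacobi matrix with
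\[
a_n=\alpha_n\frac{U_{n+1,n+1}}{U_{nn}},\qquad \sigma(J)=\overline{\{d_n:n\in\Z\}}.
\]
The columns of $\Psi$ form a Riesz basis of eigenvectors as in Theorem~\ref{t:main}(b).
\end{lemma}

\begin{proof}
Since $E$ commutes with $D$, we have $J=UBU^{-1}$. Hence $J_{mn}=0$ for $m>n+1$, and $J_{n+1,n}=U_{n+1,n+1}\alpha_nU_{nn}^{-1}$. On the other hand, $J=\Psi D\Psi^\tp$ is symmetric, so it is tridiagonal. The remaining statements hold because $\Psi^{\pm1}\in\cB$.
\end{proof}

\section{The Capacity of the Spectrum}\label{sec:nec}

The proof below combines Halmos' description of capacity by polynomials in an operator \cite{Halmos} with a determinant bound in the spirit of Craig and Simon \cite{CS}.

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
If $p$ is monic of degree $\ell$, then $p(J)$ vanishes below its $\ell$th subdiagonal, and
\begin{equation}\label{e:corner}
p(J)_{j+\ell,j}=a_j\cdots a_{j+\ell-1}.
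\end{equation}
Apply this to $p^N$ and use the spectral radius formula. We get $\max_K|p|\ge A^\ell$, so $\capa K\ge A$.

Now suppose that $K\cap\{|z-z_0|\le r\}$ has capacity zero for some $z_0\in K$ and $r>0$. Its image under $z\mapsto|z-z_0|$ contains no interval, so some smaller circle about $z_0$ misses $K$. The part $K_0$ of $K$ inside this circle is nonempty, compact and of capacity zero. Let $\Pi\ne0$ be the associated Riesz projection.

The operator $\Pi$ lies in the $C^*$-algebra generated by $J$ and $I$. It is therefore a norm limit of band matrices with almost periodic diagonals. This has two consequences. First, the sequence $\|\Pi\delta_n\|^2$ is almost periodic, so it has a positive mean $\theta_0$. Second, if $\chi$ is the projection onto $\ell^2(\{1,\dots,M\})$, then $\|(I-\chi)\Pi\chi\|_\HS=o(\sqrt M)$ as $M\to\infty$.

Thus $Y=\chi\Pi\chi$ satisfies $\|Y\|_\HS^2=(\theta_0+o(1))M$ and $\|Y\|\le\|\Pi\|$. Put $\eta=\sqrt{\theta_0/2}$ and $\theta=\theta_0/(4\|\Pi\|^2)$. For large $M$, at least $k=\lceil\theta M\rceil$ singular values of $Y$ are $\ge\eta$. Let $e_1,\dots,e_k$ be corresponding left singular vectors, and extend them to an orthonormal basis $e_1,\dots,e_M$ of the range of $\chi$.

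Given $\varepsilon>0$, choose a monic $p_0$ with zeros in $K_0$ and $\max_{K_0}|p_0|<\varepsilon^{\deg p_0}$. For large $N$, the polynomial $p=p_0^N$, of degree $\ell$, satisfies
\[
\|p(J)\Pi\|\le\varepsilon^\ell,\qquad\|p(J)\|\le(2\|J\|)^\ell.
\]
Keep $p$ fixed. Since $Y=\Pi\chi-(I-\chi)\Pi\chi$, we have
\[
\sum_{i=1}^k\|p(J)e_i\|^2\le\eta^{-2}\|p(J)Y\|_\HS^2\le\eta^{-2}\big(\varepsilon^{2\ell}+o(1)\big)M.
\]
By \eqref{e:corner}, the matrix $(p(J)_{i+\ell,j})_{1\le i,j\le M}$ is triangular. Its determinant has modulus at least $c^{\ell M}$, where $c=\inf|a_n|$. Hadamard's inequality and the arithmetic-geometric mean inequality give
\[
c^{\ell M}\le\prod_{i=1}^M\|p(J)e_i\|\le\left(\frac{(\varepsilon^{2\ell}+o(1))M}{\eta^2k}\right)^{k/2}(2\|J\|)^{\ell(M-k)}.
\]
Take roots of order $\ell M$, let $M\to\infty$, and then let $N\to\infty$. The result is $c\le\varepsilon^\theta(2\|J\|)^{1-\theta}$, which is false for small $\varepsilon$.
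\end{proof}

\section{Limit-Periodic Leja Sequences}\label{sec:leja}

The goal of this section is the following lemma.

\begin{lemma}\label{l:seq}
Suppose $K\ne\emptyset$ is compact and locally non-polar, and $0<\kappa<\capa K$. There are $c>0$ and $d\in\LP$, whose range is a dense subset of $K$, such that for both signs
\begin{equation}\label{e:twosided}
\prod_{j=1}^m|d_n-d_{n\pm j}|\ge c\kappa^m\quad\text{for all }n\in\Z,\ m\ge1.
\end{equation}
\end{lemma}

By scaling we may assume that $K$ has diameter at most $1/2$. Then
\[
w(x,y):=\log\frac1{|x-y|}\ge\log2\quad\text{for }x,y\in K.
\]
We call a sequence $d$ in $K$ \emph{$(\gamma,C)$-Leja} if $\sum_{j=1}^mw(d_n,d_{n\pm j})\le\gamma m+C$ for all $n$, all $m\ge1$ and both signs. A set is \emph{$\varepsilon$-dense} in another if each point of the latter has distance at most $\varepsilon$ from it.

We first sample a given measure by a Leja sequence. We then enlarge the range of the sequence by small changes along sparse progressions.

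\begin{lemma}\label{l:sample}
Let $\nu$ be a probability measure on $K$ with $\int w(x,y)\,d\nu(y)\le\gamma_0$ for all $x\in K$. For any $\gamma>\gamma_0$ and $\varepsilon>0$, there are $C$ and a $(\gamma,C)$-Leja sequence $d\in\LP$ whose range is an $\varepsilon$-dense subset of $\supp\nu$.
\end{lemma}

\begin{proof}
We replace the plane by a dyadic tree, order the tree along $[0,1]$, and sample $[0,1]$ by rational approximations of the golden rotation. Fix $\beta\in(0,1)$ so small that $\gamma_0/(1-\beta)+3\beta\le\gamma$, and so that every disc of radius $\varepsilon/2$ centered in $\supp\nu$ has measure greater than $\beta$.

\smallskip
\emph{The tree.} We use a randomly shifted grid, as in \cite{NTV}. For $s\in[0,1]^2$ let $\mathcal G_k=s+2^{-k}((\Z\times\R)\cup(\R\times\Z))$. The components of its complement are the \emph{squares of generation $k$}. Put $b=\beta/16$. For fixed $x$, the set of $s$ with $\dist(x,\mathcal G_k)<b4^{-k}$ has area at most $4b2^{-k}$. By Fubini's theorem we can therefore fix $s$ so that
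\[
E_1=\{x\in\supp\nu:\dist(x,\mathcal G_k)\ge b4^{-k}\text{ for all }k\ge0\}
\]
has measure at least $1-\beta/2$. For $x\in E_1$, let $Q_k(x)$ be the square of generation $k$ containing $x$. Let $N(x,y)$ be the number of $k\ge0$ with $Q_k(x)=Q_k(y)$. For distinct $x,y\in E_1$,
\begin{equation}\label{e:tree}
b4^{-N(x,y)}\le|x-y|\le2^{2-N(x,y)}.
\end{equation}
The upper bound shows that $\sum_k\nu(Q_k(x)\cap E_1)=\int_{E_1}N(x,y)\,d\nu(y)$ is finite for every $x\in E_1$. By Egorov's theorem, this series converges uniformly on a compact set $E\subset E_1$ with $\nu(E)\ge1-\beta$.

Let $\mu=\nu|_E/\nu(E)$. Then $\supp\mu$ is $\varepsilon/2$-dense in $\supp\nu$, and $\int w(x,y)\,d\mu(y)\le\gamma_0/(1-\beta)$ on $K$. The series $\sum_k\mu(Q_k(x))$ converges uniformly on $E$. Consequently,
\[
\phi(\lambda):=\sup_{x\in E}\sum_{k:\ \mu(Q_k(x))\le\lambda}\mu(Q_k(x))\longrightarrow0\quad\text{as }\lambda\to0.
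\]
Choose an integer $k_0\ge\log(1/b)$ with $\sum_{k\ge k_0}\mu(Q_k(x))\le\beta/100$ on $E$, and put $w_0=\min(w,4k_0)$. By \eqref{e:tree}, $w\le N\log4+k_0$. Treating the cases $N<2k_0$ and $N\ge2k_0$ separately, we obtain
\begin{equation}\label{e:split}
w(x,y)\le w_0(x,y)+4\,\#\{k\ge k_0:Q_k(x)=Q_k(y)\}\quad\text{for }x,y\in E.
\end{equation}

To each square $Q$ with $\mu(Q)>0$ assign an interval $I_Q\subset[0,1]$ of length $\mu(Q)$. Do this so that the intervals of generation $0$ tile $[0,1]$, and the intervals of the children of $Q$ tile $I_Q$. Let $\mathcal E$ be the countable set of their endpoints. Each $t\in[0,1]\setminus\mathcal E$ selects a nested sequence of squares, which shrinks to a point $\Phi(t)\in\supp\mu$. Since $\supp\mu$ misses all the grids, $\Phi(t)\in Q$ if and only if $t\in I_Q$. The map $\Phi$ is continuous on $[0,1]\setminus\mathcal E$.

\smallskip
\emph{The sequence.} Write $\|\cdot\|$ for the distance to $\Z$ and $\{\cdot\}$ for the fractional part. If $F'<F$ are consecutive Fibonacci numbers, then
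\begin{equation}\label{e:fib}
\|uF'/F\|\ge\max\Big(\frac1F,\frac2{9|u|}\Big)\quad\text{whenever }F\nmid u.
\end{equation}
Indeed, the first bound holds by coprimality, and it implies the second when $|u|>F/3$. For $|u|\le F/3$, use $|F'/F-g|\le F^{-2}$ and $\|ug\|\ge1/(3|u|)$, where $g=(\sqrt5-1)/2$.

Choose $k_1$ so that the squares of generation $k_1$ have diameter less than $\varepsilon/2$, and so that $w_0(x,\cdot)$ oscillates by at most $\beta$ on each of them, for every $x$. Let $\mathcal Q$ be the finite set of those with positive $\mu$-measure. Choose Fibonacci numbers $F_1,F_2,\ldots\ge2$, with predecessors $F_l'$, and put $P_0=1$ and $P_l=F_1\cdots F_l$. We take them so large that
\[
F_1\ge\frac{8k_0\,\#\mathcal Q}{\beta},\qquad F_1\min_{Q\in\mathcal Q}\mu(Q)\ge2,\qquad\phi(1/P_l)\le\frac{\beta\,9^{-l}}{100}\quad(l\ge1).
\]
Define
\[
t_n=\sum_{l\ge1}\frac{3^{1-l}}{P_{l-1}}\left\{\frac{F_l'\lfloor n/P_{l-1}\rfloor}{F_l}\right\}.
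\]
The $l$th term is $P_l$-periodic, and the later terms sum to at most $3^{1-l}/(2P_l)$. Hence $t\in\LP$, and the closure $\mathcal T$ of its range has Lebesgue measure zero. If $P_{l-1}\mid h$ and $P_l\nmid h$, the first $l-1$ terms of $t_{n+h}$ and $t_n$ agree. Then \eqref{e:fib} with $u=h/P_{l-1}$ gives
\begin{equation}\label{e:sep}
|t_{n+h}-t_n|\ge\frac{3^{1-l}}{P_{l-1}}\Big(\|uF_l'/F_l\|-\frac1{2F_l}\Big)\ge\frac{3^{-l-1}}{|h|}.
\end{equation}
Since $\mathcal T$ is a null set and $\mathcal E$ is countable, there is $\tau\in(0,1/(2F_1))$ such that $\mathcal T+\tau$ misses $\mathcal E$. Put $d_n=\Phi(t_n+\tau)$. Then $d\in\LP$.

\smallskip
\emph{The estimate.} Among any $F_1$ consecutive sites, exactly one has $t_n+\tau$ in each interval $(i/F_1,(i+1)/F_1)$, $0\le i<F_1$. So the number of these sites with $d_n$ in a given $Q\in\mathcal Q$ is at least one and at most $F_1\mu(Q)+2$. The lower bound shows that the range of $d$ is $\varepsilon$-dense in $\supp\nu$. The upper bound gives
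\begin{equation}\label{e:far}
\sum_{j=1}^mw_0(d_n,d_{n\pm j})\le\Big(\frac{\gamma_0}{1-\beta}+2\beta\Big)m+4k_0F_1.
\end{equation}

Next, let $Q$ be a square with $\mu(Q)=\lambda>0$. Let $l(\lambda)$ be the least $l\ge1$ with $P_l\ge1/\lambda$. Two different sites at which $d$ lies in $Q$ are at distance at least $3^{-l(\lambda)-1}/\lambda$. This is clear if their distance is at least $P_{l(\lambda)}$, and otherwise it follows from \eqref{e:sep}. Hence, with $\lambda_k=\mu(Q_k(d_n))$,
\begin{align*}
4\sum_{k\ge k_0}\#\{1\le j\le m:d_{n\pm j}\in Q_k(d_n)\}
&\le4m\sum_{k\ge k_0}3^{l(\lambda_k)+1}\lambda_k\\
&\le4m\Big(\frac{9\beta}{100}+\sum_{l\ge2}3^{l+1}\phi(1/P_{l-1})\Big)\le\beta m.
\end{align*}
Together with \eqref{e:split} and \eqref{e:far}, this shows that $d$ is $(\gamma,4k_0F_1)$-Leja.
\end{proof}

\begin{lemma}\label{l:graft}
Let $K$ be locally non-polar and $0<\varepsilon<1$, and put $\theta=5/\log(1/\varepsilon)$. Suppose $d\in\LP$ is $(\gamma,C)$-Leja and its range is an $\varepsilon$-dense subset of $K$. Then for any $\varepsilon'>0$ there is a $((1+2\theta)\gamma,(1+\theta)C)$-Leja sequence $d'\in\LP$ such that $\|d-d'\|_\infty\le2\varepsilon$ and the range of $d'$ is an $\varepsilon'$-dense subset of $K$.
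\end{lemma}

\begin{proof}
Let $X$ be the closure of the range of $d$, and put $\eta=\varepsilon'/2$. Choose a maximal $\eta$-separated subset $\{x_1,\dots,x_T\}$ of $\{x\in K:\dist(x,X)\ge\eta\}$. If it is empty, take $d'=d$. Otherwise put $K_i=K\cap\{|x-x_i|\le\eta/10\}$. By \eqref{e:frostman} and Lemma~\ref{l:sample}, there are sequences $e^{(i)}\in\LP$ in $K_i$ that are $(C_*,0)$-Leja for some $C_*$.

Fix an integer $N$ with $(C_*+\log(2/\eta))/N\le\theta\gamma$. Fix also a finite set $\mathcal I\subset\Z$ such that $\{d_n:n\in\mathcal I\}$ is $\eta$-dense in $X$. Every value of $d$ recurs approximately at arbitrarily large sites. So we can choose $\max\mathcal I<n_1<\dots<n_T$ with gaps at least $N$ and
\[
|d_{n_i}-x_i|\le\dist(x_i,X)+\eta/10.
\]
Finally, choose $P\ge n_T-\min\mathcal I+N$ with $\sup_{n,k}|d_{n+kP}-d_n|\le\eta/10$.

Set $d'_{n_i+kP}=e^{(i)}_k$, and $d'_n=d_n$ at all other sites. Then $d'\in\LP$. The modified sites are $N$-separated and avoid $\mathcal I$, so the range of $d'$ is $2\eta$-dense in $K$. If $y$ is the old value at a site $n_i+kP$ and $y'$ is the new one, then
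\begin{equation}\label{e:near}
|y-y'|\le\dist(x_i,X)+\tfrac3{10}\eta\le2\dist(y',X)\le2\varepsilon.
\end{equation}

\begin{claim}\label{cl:mixed}
With $y,y'$ as above, $w(x,y')\le(1+\theta)w(x,y)$ for every $x\in X$.
\end{claim}

\begin{proof}[Proof of Claim]
Put $r=|x-y|$ and $r'=|x-y'|$. By \eqref{e:near}, $r\le r'+2\min(\varepsilon,r')$. Therefore
\[
w(x,y')-w(x,y)=\log(r/r')\le\min(\log3,\ 2\varepsilon/r').
\]
If $r\le\varepsilon^{1/4}$, then $\log3\le\theta w(x,y)$. If $r>\varepsilon^{1/4}$, then $r'\ge r/3$ gives $2\varepsilon/r'\le6\varepsilon^{3/4}\le\theta\log2\le\theta w(x,y)$.
\end{proof}

Consider $\sum_{j=1}^mw(d'_n,d'_{n\pm j})$. By the claim, the terms in which at most one site is modified sum to at most $(1+\theta)(\gamma m+C)$. Other terms occur only if $n$ is modified. Those from the same progression as $n$ contribute at most $C_*m/P\le C_*m/N$. There are at most $m/N$ terms from other progressions, each at most $\log(2/\eta)$. Our choice of $N$ completes the proof.
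\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:seq}]
Choose $\gamma$ with $\log(1/\capa K)<\gamma<\log(1/\kappa)$. Put $\varepsilon_k=\varepsilon_0^{2^k}$ and $\theta_k=5/\log(1/\varepsilon_k)$, where $\varepsilon_0$ is so small that $\gamma\prod_{k\ge0}(1+2\theta_k)\le\log(1/\kappa)$.

Average the equilibrium measures of finitely many small pieces of $K$. This gives a probability measure $\nu'$ whose potential is bounded on $K$ and whose support is $\varepsilon_0/2$-dense in $K$. By \eqref{e:frostman}, for small $s>0$ the potential of $\nu=(1-s)\nu_K+s\nu'$ has supremum less than $\gamma$. Lemma~\ref{l:sample} gives a $(\gamma,C)$-Leja sequence $d^{(0)}\in\LP$ whose range is $\varepsilon_0$-dense in $K$.

Now apply Lemma~\ref{l:graft} repeatedly. We obtain sequences $d^{(k)}\in\LP$ with $\varepsilon_k$-dense range and $\|d^{(k+1)}-d^{(k)}\|_\infty\le2\varepsilon_k$. They all satisfy \eqref{e:twosided} with the same constant $c$. Their uniform limit has the required properties.
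\end{proof}

\section{Jacobi Matrices with Prescribed Spectrum}\label{sec:jac}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Fix $\kappa$ with $A<\kappa<\capa K$, put $q=A/\kappa$, and let $d$ be given by Lemma~\ref{l:seq}. We take $\alpha_n=A\omega_n$, where $\omega$ is a periodic sequence of unimodular numbers that is still to be chosen. By \eqref{e:twosided}, $\inf_n|d_n-d_{n+j}|>0$ for each $j\ne0$. Thus the diagonals of $L^{\pm1}$ in \eqref{e:L} are limit-periodic, and the $m$th one is bounded by $c^{-1}q^m$; we may assume $c\le1$. So $L^{\pm1}\in\cB$.

To apply Lemma~\ref{l:conj}, we must factor $G=LL^\tp$ in the opposite triangular order. Let $G_n$ denote the compression of $G$ to $\ell^2(\{n,n+1,\dots\})$.

\begin{claim}\label{cl:inv}
The periodic sequence $\omega$ can be chosen so that every $G_n$ is invertible and $\sup_n\|G_n^{-1}\|<\infty$.
\end{claim}

\begin{proof}[Proof of Claim]
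Let $\chi_n$ be the projection onto $\ell^2(\{n,n+1,\dots\})$. The compression $L_n=\chi_nL\chi_n$ has the inverse $\chi_nL^{-1}\chi_n$ on this space. With $H_n=L_n^{-1}\chi_nL(I-\chi_n)$, we have
\[
G_n=L_n(I+H_nH_n^\tp)L_n^\tp.
\]
By \eqref{e:L}, the entries of $H_n$ have the form
\begin{equation}\label{e:H}
(H_n)_{ij}=\omega_j\cdots\omega_{i-1}\,h_n(i,j),\qquad j<n\le i,
\end{equation}
where $h_n$ does not depend on $\omega$ and $|h_n(i,j)|\le c^{-2}(i-j)q^{i-j}$.

Let $H_{n,r}$ be obtained by keeping only the entries with $i-j\le r$, and put $\Gamma_n=H_{n,r}H_{n,r}^\tp$. This is a finite matrix that involves only the $\omega_j$ with $|j-n|\le r$. There are constants $C_1,C_2$, independent of $n$, $r$ and $\omega$, such that the trace norm of $\Gamma_n$ is at most $C_1$ and
\[
\|H_nH_n^\tp-\Gamma_n\|\le C_2q^{r/2}.
\]

Let us vary $\omega_{n-1}$, holding the other phases with $|j-n|\le r$ fixed. Every entry in \eqref{e:H} contains $\omega_{n-1}$ exactly once. Hence the eigenvalues of $\Gamma_n$ are $\omega_{n-1}^2\zeta_i$, where the $\zeta_i$ are fixed and $\sum|\zeta_i|\le C_1$. In
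\[
|\det(I+\Gamma_n)|=\prod_i|1+\omega_{n-1}^2\zeta_i|,
\]
the factors with $|\zeta_i|\le1/2$ have product at least $e^{-2C_1}$. There are at most $2C_1$ other factors. If $\omega_{n-1}$ is uniformly distributed and $0<s<1$, each of them is less than $s$ with probability at most $s$. The singular values of $I+\Gamma_n$, with the smallest omitted, have product at most $e^{C_1}$. So
\[
\|(I+\Gamma_n)^{-1}\|\le\frac{e^{C_1}}{|\det(I+\Gamma_n)|}\le e^{3C_1}s^{-2C_1}
\]
with probability at least $1-2C_1s$. In other words, there are $C_3,p>0$, depending only on $C_1$, such that for small $\eta>0$ the event
\[
\mathcal A_n=\{I+\Gamma_n\text{ is singular, or }\|(I+\Gamma_n)^{-1}\|>1/\eta\}
\]
has probability at most $C_3\eta^p$.

Let $r$ be the least positive integer with $C_2q^{r/2}\le\eta/4$. Then $r=O(\log(1/\eta))$, so we can fix $\eta$ with $eC_3\eta^p(4r+1)\le1$. The finitely many sequences $n\mapsto h_n(n+i,n+j)$ that enter $\Gamma_n$ are limit-periodic. Hence there is $P>4r+1$ with the following property: for every $P$-periodic $\omega$ and all $n,k$, the matrices $\Gamma_{n+kP}$ and $\Gamma_n$ agree after translation up to an error of norm $\eta/4$.

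Let $\omega_1,\dots,\omega_P$ be independent and uniformly distributed, and extend them periodically. Each of the events $\mathcal A_1,\dots,\mathcal A_P$ has probability at most $C_3\eta^p$, and is mutually independent of all but at most $4r$ of the others. The Lov\'asz local lemma \cite[Corollary~5.1.2]{AS} says that events of probability at most $\pi_0$, each mutually independent of all but at most $k$ others, can all be avoided if $e\pi_0(k+1)\le1$. So there is an $\omega$ for which none of them occurs. For this $\omega$, a Neumann series gives $\|(I+H_nH_n^\tp)^{-1}\|\le2/\eta$ for all $n\in\Z$.
\end{proof}

Fix such an $\omega$. Define an upper triangular matrix $\widetilde U$ by $\widetilde U_{ni}=(G_n^{-1})_{ni}$ for $i\ge n$. After translation to a fixed half-line, the $G_n$ form a limit-periodic sequence of operators, and hence so do their inverses. Thus the diagonals of $\widetilde U$ are limit-periodic.

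They also decay exponentially, by the Combes--Thomas argument. Indeed, since $G\in\cB$, conjugating $G_n$ by the weight $i\mapsto e^{\pm s\min(i-n,R)}$ changes it by $O(s)$ in norm, uniformly in $n$ and $R$. For small $s$ the conjugated operators therefore have uniformly bounded inverses. So $\widetilde U\in\cB$.

By construction, $\widetilde UG$ is lower triangular with unit diagonal. Hence $\Lambda=\widetilde UG\widetilde U^\tp$ is lower triangular. It is also symmetric, so it is diagonal, with $\Lambda_{nn}=(G_n^{-1})_{nn}$. The Schur complement formula gives
\[
\Lambda_{nn}\big(G_{nn}-g_n^\tp G_{n+1}^{-1}g_n\big)=1,\qquad g_n=(G_{in})_{i>n}.
\]
Thus $|\Lambda_{nn}|$ is bounded above and away from zero, and $\Lambda$ has a limit-periodic square root.

Put $U=\Lambda^{-1/2}\widetilde U$. Then $UGU^\tp=I$, so the upper triangular matrix $GU^\tp\in\cB$ is the inverse of $U$. Lemma~\ref{l:conj} now applies with $E=I$. It gives a limit-periodic Jacobi matrix with spectrum $K$, with the required eigenvectors, and with $|a_n|=A|U_{n+1,n+1}/U_{nn}|$. The product of these quotients telescopes, so $A(J)=A$.
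\end{proof}

\begin{remark}
If $K\subset\R$ and $\omega\equiv1$, then $G$ is positive definite and Claim~\ref{cl:inv} is immediate. For complex $d$, the form $x^\tp Gx$ can degenerate on a half-line. This is the infinite analog of breakdown in the non-Hermitian Lanczos algorithm, and the phases $\omega_n$ serve only to avoid it.
\end{remark}

\section{Schr\"odinger Operators with Prescribed Eigenvalues}\label{sec:schr}

To keep $a_n$ constant, we need $U$ in Lemma~\ref{l:conj} to have unit diagonal. The diagonal factor $E$ supplies the missing freedom.

\begin{proof}[Proof of Theorem~\ref{t:leja}]
The proof uses only that $\LP$ is a shift invariant unital $C^*$-subalgebra of $\ell^\infty(\Z)$, so it covers all three cases.

\smallskip
(a) Take $\alpha_n=a$ and write $L=I+X$. Norms are those of $\cB_\rho$, and $\delta=1/20$. By \eqref{e:leja} and \eqref{e:L}, we have $X\in\cB_\rho$ and $\|X\|\le\sum_{m\ge1}25^{-m}\le\delta$.

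Consider the upper triangular $T\in\cB_\rho$ with $\|T\|\le2\delta$. Write $T=Y+Z$, with $Y$ strictly upper triangular and $Z$ diagonal, so that $\|Y\|+\|Z\|=\|T\|$. Put
\[
\Psi=(I+Y)L(I+Z)=I+X+T+R,\qquad R=YX+XZ+YLZ.
\]
Then $\|R\|\le4\delta^2$ and $\|\Psi-I\|\le4\delta$. As a function of $T$, the matrix $R$ has Lipschitz constant at most $4\delta$. We have
\[
\Psi\Psi^\tp-I=X+X^\tp+T+T^\tp+N,\qquad N=R+R^\tp+(\Psi-I)(\Psi-I)^\tp.
\]
The symmetric matrix $N$ has norm at most $24\delta^2$, and Lipschitz constant at most $8\delta+8\delta(1+4\delta)\le18\delta$.

Let $N_+$ be the strictly upper triangular part of $N$ plus half its diagonal. Then $N=N_++N_+^\tp$ and $\|N_+\|=\|N\|/2$. Since $\delta+12\delta^2\le2\delta$ and $9\delta<1$, the map
\[
T\longmapsto-X^\tp-N_+
\]
is a contraction of our ball into itself. At its fixed point, $\Psi\Psi^\tp=I$ and $\|\Psi-I\|\le1/5$.

The inverses of $L$, $U=I+Y$ and $E=I+Z$ are given by Neumann series. So Lemma~\ref{l:conj} shows that $\Psi D\Psi^{-1}=UBU^{-1}=a\Delta+V$ with $V\in\LP$. Reading off the diagonal gives
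\[
V_n=d_n+a(Y_{n,n+1}-Y_{n-1,n}).
\]
Hence $\|V-d\|_\infty\le4\delta|a|/\rho=5|a|^2/\kappa$.

\smallskip
(b) Write $\Psi=I+X$ and use the norm $\|\cdot\|_1$. Let $\mathcal P$ take the strictly upper triangular part of a matrix. The equation $Y=-\mathcal P(X+YX)$ has a solution with $\|Y\|\le1/4$, by contraction. Then $M=(I+Y)\Psi$ is lower triangular, and $\|M-I\|\le\|X+YX\|\le1/4$. Consider
\[
(I+Y)(a\Delta+V)(I+Y)^{-1}=MDM^{-1}.
\]
The left side has first subdiagonal $a$ and vanishes below it. The right side is lower triangular with diagonal $d$. So both equal the bidiagonal matrix $B$ with $\alpha_n=a$. Now $BM=MD$ gives
\[
M_{n+m,n}\prod_{j=1}^m(d_n-d_{n+j})=a^mM_{nn}.
\]
Since $|M_{n+m,n}|\le1/4$ and $|M_{nn}|\ge3/4$, we obtain \eqref{e:leja} with $\kappa=|a|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:schr}]
The sequence from Lemma~\ref{l:seq} satisfies \eqref{e:leja} with $\kappa$ replaced by $\kappa\min(c,1)$. Apply Theorem~\ref{t:leja}(a) and note that $\sigma(D)=K$.
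\end{proof}

\section{Generic Spectra}\label{sec:hd}

We thin out the spectrum by concatenating long periodic blocks, so that at each energy one block is hyperbolic. This device is due to Avila \cite{Avila}, and we use it as in \cite[Lemma~3.1]{DFL}. Those papers bound the bands by means of the density of states of a self-adjoint operator. Here we expand the discriminant instead.

\begin{proof}[Proof of Theorem~\ref{t:generic}]
For $s,\delta>0$, let $\mathcal U_{s,\delta}$ be the set of $V\in\LP$ for which $\sigma(\Delta+V)$ is covered by finitely many open discs whose radii satisfy $\sum r_i^s<\delta$. This set is open, by upper semicontinuity of the spectrum. Suppose it is always dense. Then on the residual set $\bigcap_k\mathcal U_{1/k,1/k}$ the spectrum has Hausdorff dimension zero, so it is totally disconnected. It has no isolated points by Theorem~\ref{t:main}(a). It therefore remains to prove density.

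Let $V$ be periodic, with monodromy matrix $T_1(z)$. Its spectrum $\Sigma=\{z:\tr T_1(z)\in[-2,2]\}$ is a semialgebraic set of dimension one. The set $\{(z,c):z\in\Sigma,\ z-c\in\Sigma\}$ has dimension two. So there are arbitrarily small $c\ne0$ for which $\Sigma\cap(\Sigma+c)$ is finite. Fix one, and let $T_2(z)=T_1(z-c)$, the monodromy matrix of $V+c$.

For large $|z|$, the eigenvectors of $T_1(z)$ are $(1,m_1(z))$ and $(m_2(z),1)$, where $m_i(z)=z^{-1}+O(z^{-2})$ is analytic at infinity. Hence $m_i(z)\ne m_i(z-c)$ for large $|z|$, and $T_1(z)$ and $T_2(z)$ have no common eigenvector there. A common eigenvector exists exactly at the zeros of the polynomial $\det(T_1T_2-T_2T_1)$, so these zeros are finite in number. Let $F$ be the finite set consisting of these zeros, the points of $\Sigma\cap(\Sigma+c)$, and the points where $\tr T_j=\pm2$ or $(\tr T_j)'=0$ for $j=1$ or $2$.

Let $V_n$ be the periodic potential made of $n$ periods of $V$ followed by $n$ periods of $V+c$. Then $\|V_n-V\|_\infty\le|c|$. Its spectrum lies in a fixed disc, and on it $f_n=\tr(T_2^nT_1^n)$ satisfies $|f_n|\le2$.

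Near a point $z_0\notin F$, the matrix $T_j$ has distinct analytic eigenvalues $\lambda_j^{\pm1}$, with $|\lambda_j(z_0)|\ge1$ and $\lambda_j'(z_0)\ne0$. We can write
\[
f_n=\sum_{\sigma,\tau\in\{\pm\}}c_{\sigma\tau}\lambda_1^{\sigma n}\lambda_2^{\tau n}.
\]
Each coefficient is the trace of a product of two eigenprojections. It is nonzero because $T_1$ and $T_2$ have no common eigenvector. By symmetry we may assume $|\lambda_2(z_0)|>1$. If also $|\lambda_1(z_0)|>1$, then $|f_n|>2$ in a fixed neighborhood of $z_0$ for all large $n$.

If instead $|\lambda_1(z_0)|=1$, choose $b>0$ and a small disc about $z_0$ on which $|\lambda_2|\ge e^{3b}$ and $e^{-b}\le|\lambda_1|\le e^b$. Put $g=-c_{-+}/c_{++}$. In this disc, $|f_n|\le2$ implies $|\lambda_1^{2n}/g-1|\le Ce^{-2bn}$. So $h_n=2n\log\lambda_1-\log g$ is within $O(e^{-2bn})$ of $2\pi i\Z$. If the disc is small enough, then $|h_n|=O(n)$ and $|h_n(z)-h_n(z')|\ge|z-z'|$ there for all large $n$. The part of $\{|f_n|\le2\}$ in this disc is therefore covered by $O(n)$ discs of radius $O(e^{-2bn})$.

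Cover $F$ by open discs with $\sum r_i^s<\delta/2$. Cover the rest of the fixed closed disc by finitely many of the neighborhoods above. Since $ne^{-2bns}\to0$ for each of the finitely many values of $b$, we have $V_n\in\mathcal U_{s,\delta}$ for large $n$. As $c$ was arbitrarily small and periodic sequences are dense in $\LP$, the proof is complete.
\end{proof}

\end{document}
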